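\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newcommand{\Reals}{{\mathbb{R}}}
\newcommand{\Ints}{{\mathbb{Z}}}
\newcommand{\Disk}{{\mathbb{D}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Exp}{{\mathbb{E}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Eigenvalue statistics for CMV matrices: a short proof]{Clock, C$\beta$E, and Poisson Statistics for CMV Matrices:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip and Stoiciu proved that the eigenvalues of CMV matrices with random decaying coefficients have clock,
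circular beta, or Poisson statistics, according to the rate of decay. We give an elementary proof of their
theorem. The critical case is reduced to the central limit theorem for independent summands. In the Poisson
case, the Laplace functional is read off from a one-step recurrence. The argument uses neither stochastic
calculus nor localization, and it needs weaker hypotheses in both cases.
\end{abstract}

\maketitle

\section{Introduction}

For one-dimensional operators with decaying randomness, the rate of decay governs how strongly neighbouring
eigenvalues repel. Killip and Stoiciu \cite{KS} described the whole range of behaviour, from rigid spacing to
independence, for the unitary operators known as CMV matrices. The purpose of this paper is to give a short
proof of their theorem. We begin with the model.

\begin{definition}
Let $\alpha_0,\ldots,\alpha_{n-2}$ belong to the open unit disk $\Disk$ and let $\eta\in\Reals$. Put
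$$
\Xi_k=\begin{bmatrix}\bar\alpha_k&\sqrt{1-|\alpha_k|^2}\\ \sqrt{1-|\alpha_k|^2}&-\alpha_k\end{bmatrix},
\qquad 0\leq k\leq n-2,
$$
and add the $1\times1$ blocks $\Xi_{-1}=[1]$ and $\Xi_{n-1}=[e^{-i\eta}]$. The $n\times n$ \emph{CMV matrix}
with boundary condition $\eta$ is the unitary matrix
$$
\C^{(n)}=(\Xi_0\oplus\Xi_2\oplus\cdots)(\Xi_{-1}\oplus\Xi_1\oplus\cdots).
$$
\end{definition}

Throughout, $e^{i\eta},\alpha_0,\alpha_1,\ldots$ are independent and each has a rotationally invariant law.
Write the eigenvalues of $\C^{(n)}$ as $e^{i\theta_j}$ with $-\pi<\theta_j\leq\pi$. The points $n\theta_j$
form the \emph{eigenvalue process}, whose Laplace functional is
$$
\Lambda_n(f)=\Exp\Bigl\{\exp\Bigl(-\sum\nolimits_j f(n\theta_j)\Bigr)\Bigr\},\qquad f\geq0 .
$$
Convergence of point processes means convergence of their Laplace functionals for every non-negative
$f\in C_c(\Reals)$. There are three limits to consider.

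\begin{definition}
The \emph{clock process} with spacing $2\pi$ is $\omega+2\pi\Ints$, where $\omega$ is uniform on $[0,2\pi)$.
The \emph{Poisson process} with intensity $\frac{dx}{2\pi}$ is the process with Laplace functional
$\exp\{-\int(1-e^{-f})\frac{dx}{2\pi}\}$.
\end{definition}

\begin{definition}\label{D:CBE}
For $0<\beta<\infty$, the ensemble C$\beta$E$_n$ consists of $n$ points $e^{i\theta_j}$ whose angles have
joint density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$ on $(-\pi,\pi]^n$. The
\emph{C$\beta$E process} is the limit of $\{n\theta_1,\ldots,n\theta_n\}$ as $n\to\infty$. The existence of
this limit is part of what we prove.
\end{definition}

\begin{theorem}\label{T:main}
As $n\to\infty$, the eigenvalue process converges to\\
{\rm(i)} the clock process with spacing $2\pi$, if $k\Exp\{|\alpha_k|^2\}\to0$;\\
{\rm(ii)} the C$\beta$E process, if $k\Exp\{|\alpha_k|^2\}\to2/\beta$ and $k\Exp\{|\alpha_k|^4\}\to0$;\\
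{\rm(iii)} the Poisson process with intensity $\frac{dx}{2\pi}$, if $k\Exp\{|\alpha_k|^2\}\to\infty$.
\end{theorem}

This contains \cite[Theorem~1.7]{KS}. Part (i) is unchanged. In part (ii), Killip and Stoiciu assume
$k\Exp\{\log^2(1-|\alpha_k|^2)\}\to0$. This implies our fourth moment condition, which they mention as a
possible alternative. In part (iii), they require $\Exp\{|\alpha_k|^2\}\geq(k+1)^{\epsilon-1}$ for some
$\epsilon>0$, as well as a uniform bound on a negative moment of $1-|\alpha_k|^2$. Their paper also describes
the C$\beta$E process by a stochastic differential equation. That description is a separate result, which we
neither use nor reprove.

Beyond textbook probability, we quote two facts about matrices of fixed size; both are also quoted in
\cite{KS}. One is the formula \eqref{CharPoly} for the characteristic polynomial. The other is the matrix
model of Killip and Nenciu \cite[Theorem~1.2 and Proposition~B.2]{KN}. It serves only to identify the limit in
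part (ii), once that limit is known to exist and to depend on $\beta$ alone.

\begin{theorem}[Killip--Nenciu]\label{T:KN}
If each $\alpha_k$ has density $\frac{s_k}{\pi}(1-|z|^2)^{s_k-1}$ on $\Disk$, where $s_k=\beta(k+1)/2$, then
the eigenvalues of $\C^{(n)}$ have the law of C$\beta$E$_n$.
\end{theorem}

Let us compare the proof with earlier ones. Like \cite{KS}, we count eigenvalues with the Pr\"ufer phase and
average over the boundary condition. This is set up in Section~\ref{S:Basic}. The proof of part (i), in
Section~\ref{S:Fast}, is essentially theirs.

For part (ii), the argument in \cite{KS} establishes tightness on path space, passes to a martingale problem,
and proves uniqueness for a stochastic differential equation that is singular at time zero. For the
particular coefficients of Theorem~\ref{T:KN}, Valk\'o and Vir\'ag \cite{VV2} obtain a stronger form of
convergence by coupling random Dirac operators. In Section~\ref{S:Critical} we show instead that the phase is
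close to a continuous function of finitely many sums of the $\alpha_k$, to which the central limit theorem
applies. The error bound is the usual one for the Euler--Maruyama scheme \cite{Maruyama}. Linearizing the phase
increment at the cost of a fourth moment is taken from Killip \cite{Killip}, and freezing the phase on blocks
of indices also occurs in \cite{CMN}. We discard the initial coefficients by a discrete version of the
non-crossing argument in \cite[Proposition~4.5]{KS}.

The greatest saving is in part (iii). The proof in \cite{KS} derives fractional moment bounds for the Green's
function, quotes a two-eigenvalue estimate, and refers to the method of Minami \cite{Minami,Stoiciu} for the
rest. Killip and Stoiciu asked whether one could argue from the phase recurrence instead. Such arguments have
since been given for other models: by Allez and Dumaz \cite{AD} for the Sine$_\beta$ process as $\beta\to0$,
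by Kotani and Nakano \cite{KoNa} for continuum operators with decaying potential, and by Han \cite{Han} for the
Anderson--Bernoulli model. These works show that a phase difference usually lies just above a multiple of its
period, and we take this idea from them. Han's proof is the closest to ours. It uses an exact drift identity
both to bound the time spent just below such a multiple and to compute a Laplace transform.

All three of these proofs find the limiting law of the time needed to cross a period, and then prove
separately that disjoint energy intervals become independent. In Section~\ref{S:Slow} neither step is needed.
We follow the Laplace functional itself as the matrix grows, and find that each step multiplies it by
approximately $1-\frac1n\int(1-e^{-f})\frac{dx}{2\pi}$. The errors are controlled by Jensen's inequality, with
no appeal to Lyapunov exponents or to diffusions.

\subsection*{Notation}
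We set $a_k=\Exp\{|\alpha_k|^2\}$, $b_k=\Exp\{|\alpha_k|^4\}$, and $\F_k=\sigma(\alpha_0,\ldots,\alpha_{k-1})$.
The integer and fractional parts of $d$ are $\fl d$ and $\fr d$. Constants implicit in $\lesssim$ depend only
on the test function $f$ and, in Section~\ref{S:Critical}, on $\beta$.

\section{The phase process}\label{S:Basic}

The Szeg\H{o} polynomials are defined by $\Phi_0=\Phi_0^*=1$ and
\begin{equation}\label{Szego}
\Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad \Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k .
\end{equation}
They give the characteristic polynomial (see \cite[\S4.2]{Simon}):
\begin{equation}\label{CharPoly}
\det(z-\C^{(n)})=z\Phi_{n-1}(z)-e^{-i\eta}\Phi_{n-1}^*(z).
\end{equation}

For $\alpha\in\Disk$ and $u\in\Reals$, let $K_\alpha(u)=u+\Upsilon(u,\alpha)$, where
$$
\Upsilon(u,\alpha)=-2\Im\log(1-\alpha e^{iu})=2\Im\sum_{\ell\geq1}\tfrac1\ell\,\alpha^\ell e^{i\ell u}
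\in(-\pi,\pi).
$$
Direct computation gives, for real $u$ and $v$,
\begin{equation}\label{Kprops}
e^{iK_\alpha(u)}=\frac{e^{iu}-\bar\alpha}{1-\alpha e^{iu}},\quad\
K_\alpha'(u)=\frac{1-|\alpha|^2}{|1-\alpha e^{iu}|^2},\quad\
K_\alpha(u+v)=K_{\alpha e^{iv}}(u)+v .
\end{equation}
Thus $K_\alpha$ is an increasing homeomorphism of $\Reals$ that commutes with translation by $2\pi$.
Suppressing the dependence on $n$, we define the Pr\"ufer phase by $\psi_0(x)=0$ and
\begin{equation}\label{rec}
\psi_{k+1}(x)=K_{\alpha_k}\bigl(\psi_k(x)+\tfrac xn\bigr).
\end{equation}
By induction, $\psi_k$ is continuous and non-decreasing, and $\psi_k(x+2\pi n)=\psi_k(x)+2\pi k$. Induction
with \eqref{Szego} and \eqref{Kprops} also shows that $\Phi_k^*(z)\neq0$ and
$\Phi_k(z)/\Phi_k^*(z)=e^{i\psi_k(x)}$ at $z=e^{ix/n}$. So by \eqref{CharPoly}, the eigenvalue process consists
of the $n$ distinct solutions $x\in(-\pi n,\pi n]$ of
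\begin{equation}\label{evs}
\psi_{n-1}(x)+\tfrac xn\in-\eta+2\pi\Ints .
\end{equation}

We need the following facts about a single step.

\begin{lemma}
For all $u,v\in\Reals$,
\begin{gather}
\Exp\{\Upsilon(u,\alpha_k)\}=0,\qquad \Exp\{\Upsilon(u,\alpha_k)^2\}\leq4a_k,\label{U1}\\
\Exp\bigl\{[\Upsilon(u,\alpha_k)-2\Im(\alpha_ke^{iv})]^2\bigr\}\leq2a_k(u-v)^2+2b_k,\label{U2}\\
\Exp\bigl\{[\Upsilon(u,\alpha_k)-\Upsilon(v,\alpha_k)]^2\bigr\}\geq8a_k\sin^2\bigl(\tfrac{u-v}2\bigr).\label{U3}
\end{gather}
\end{lemma}

\begin{proof}
Let $c_\ell$ be a bounded complex sequence. Averaging first over the argument of $\alpha_k$, we see that
$2\Im\sum\ell^{-1}c_\ell\alpha_k^\ell$ has mean zero and second moment
$2\sum\ell^{-2}|c_\ell|^2\Exp\{|\alpha_k|^{2\ell}\}$. As $\sum\ell^{-2}\leq2$, the choice $c_\ell=e^{i\ell u}$
gives \eqref{U1}, and changing $c_1$ to $e^{iu}-e^{iv}$ gives \eqref{U2}. For \eqref{U3}, take
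$c_\ell=e^{i\ell u}-e^{i\ell v}$ and keep only the term $\ell=1$.
\end{proof}

By \eqref{U1}, $\psi_k(x)-kx/n$ is an $\F_k$-martingale with mean zero. The left side of \eqref{evs} therefore
has mean $x$. Since $\eta$ is uniform and independent of it, the eigenvalue process has intensity
$\frac{dx}{2\pi}$ on $(-\pi n,\pi n]$. Consequently, for non-negative integrable $f$ and $g$,
\begin{equation}\label{L1}
|\Lambda_n(f)-\Lambda_n(g)|\leq\tfrac1{2\pi}\|f-g\|_{L^1}.
\end{equation}
The clock and Poisson processes obey the same bound. It thus suffices to find $\lim\Lambda_n(f)$ for step
functions, and from now on we fix one:
$$
f=\sum_{\mu=1}^pf_\mu\mathbf 1_{(x_{\mu-1},x_\mu]},\qquad x_0<\cdots<x_p,\quad f_\mu\geq0 .
$$
We write $\vec x=(x_0,\ldots,x_p)$ and apply functions to vectors coordinate by coordinate. We always take
$n$ so large that every $|x_\mu|<\pi n$.

For $\vec u\in\Reals^{p+1}$, let $N_\mu(\vec u,\omega)$ be the number of points of $\omega+2\pi\Ints$ in
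$(u_{\mu-1},u_\mu]$, an interval which is empty if $u_\mu\leq u_{\mu-1}$. Define
$$
G(\vec u)=\int_0^{2\pi}\exp\Bigl(-\sum_{\mu=1}^pf_\mu N_\mu(\vec u,\omega)\Bigr)\,\frac{d\omega}{2\pi}.
$$
Adding the same constant to every $u_\mu$ does not change $G$. The integrand lies in $[0,1]$, and moving one
coordinate by $s$ alters it on a set of $\omega$ of measure at most $|s|$. Hence
\begin{equation}\label{Lip}
|G(\vec u)-G(\vec v)|\leq\tfrac1{2\pi}\sum\nolimits_\mu|u_\mu-v_\mu| .
\end{equation}
On average, the random part of \eqref{rec} has no effect on $G$:

\begin{prop}\label{P:G}
For every $k\geq0$,
\begin{equation}\label{Ginv}
\Exp\bigl\{G\bigl(\psi_{k+1}(\vec x)\bigr)\bigr\}=\Exp\bigl\{G\bigl(\psi_k(\vec x)+\tfrac1n\vec x\bigr)\bigr\}.
\end{equation}
In particular, $\Lambda_n(f)=\Exp\{G(\psi_n(\vec x))\}$.
\end{prop}

\begin{proof}
Let $\alpha=\alpha_k$ and let $\omega$ be independent of $\alpha$ and uniform on $\Reals/2\pi\Ints$. For any
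$v$, the substitution $(\alpha,\omega)\mapsto(\alpha e^{-iv},\omega+v)$ preserves the joint law and, by
\eqref{Kprops}, adds $v$ to $K_\alpha^{-1}(\omega)$. So $K_\alpha^{-1}(\omega)$ is also uniform. Since
$$
N_\mu\bigl(K_\alpha(\vec u),\omega\bigr)=N_\mu\bigl(\vec u,K_\alpha^{-1}(\omega)\bigr),
$$
we have $\Exp\{G(K_\alpha(\vec u))\}=G(\vec u)$ for each fixed $\vec u$. Conditioning on $\F_k$ gives
\eqref{Ginv}. When $k=n-1$, the right side of \eqref{Ginv} is $\Lambda_n(f)$ by \eqref{evs}.
\end{proof}

The last result of this section removes the initial coefficients. It is used only for parts (i) and (ii).

\begin{lemma}\label{L:restart}
Let $0<\delta<1$ and $l=\fl{\delta n}$. Let $\phi_k(x)$, $k\geq l$, solve the recurrence \eqref{rec} with
$\phi_l(x)=0$. Then
$$
\bigl|\Lambda_n(f)-\Exp\{G(\phi_n(\vec x))\}\bigr|\lesssim\delta .
$$
\end{lemma}

\begin{proof}
Put $\chi=\psi_l(0)$ and let $\tilde\psi_k(x)$, $k\geq l$, solve \eqref{rec} with $\tilde\psi_l(x)=\chi$. By
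\eqref{U1}, the difference $\psi_k(x)-\tilde\psi_k(x)$ is a martingale with mean $lx/n$. At $k=l$ it is
non-negative if $x\geq0$ and non-positive if $x\leq0$. It keeps this sign because each $K_{\alpha_k}$ is
increasing. Therefore
\begin{equation}\label{noncross}
\Exp\{|\psi_n(x)-\tilde\psi_n(x)|\}=l|x|/n\leq\delta|x| .
\end{equation}
By \eqref{Kprops}, $\tilde\psi_k-\chi$ starts from zero and solves \eqref{rec} with coefficients
$e^{i\chi}\alpha_k$, $k\geq l$. These have the same joint law as $\alpha_k$, $k\geq l$, because $\chi$ is
$\F_l$-measurable. As $G$ is unchanged by a common translation,
$\Exp\{G(\tilde\psi_n(\vec x))\}=\Exp\{G(\phi_n(\vec x))\}$. Now combine Proposition~\ref{P:G}, \eqref{Lip},
and \eqref{noncross}.
\end{proof}

\section{Fast decay}\label{S:Fast}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
Fix $\delta$ and take $l$ and $\phi_k$ from Lemma~\ref{L:restart}. By \eqref{U1} and the orthogonality of
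martingale differences,
$$
\Exp\bigl\{|\phi_n(x)-\tfrac{n-l}nx|^2\bigr\}\leq4\sum_{k=l}^{n-1}a_k\leq\tfrac{4n}l\sup_{k\geq l}ka_k\to0 .
$$
That lemma and \eqref{Lip} now give $\limsup_n|\Lambda_n(f)-G(\vec x)|\lesssim\delta$. As $\delta$ is
arbitrary, $\Lambda_n(f)\to G(\vec x)$. By its definition, $G(\vec x)$ is the Laplace functional of the clock
process at $f$.
\end{proof}

\section{Critical decay}\label{S:Critical}

In this section $ka_k\to\kappa:=2/\beta$ and $kb_k\to0$. Fix $0<\delta<1$ and an integer $m$ so large that
$h:=\frac1m\log\frac1\delta\leq1$. For $0\leq j\leq m$, put $t_j=\delta e^{jh}$ and $k_j=\fl{nt_j}$, so that
$k_0=\fl{\delta n}$ and $k_m=n$. For $j<m$, let $I_j=\{k:k_j\leq k<k_{j+1}\}$. As $n\to\infty$,
\begin{equation}\label{blocks}
\tau_j:=\tfrac1n|I_j|\to t_{j+1}-t_j\leq h,\qquad \sum_{k\in I_j}a_k\to\kappa h,\qquad\sum_{k\in I_j}b_k\to0 .
\end{equation}
We approximate the process $\phi_k$ of Lemma~\ref{L:restart} by taking just one step per block: $Y_0(x)=0$ and
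\begin{equation}\label{Euler}
Y_{j+1}(x)=Y_j(x)+\tau_jx+2\Im\bigl(S_je^{iY_j(x)}\bigr),\qquad S_j=\sum_{k\in I_j}\alpha_k .
\end{equation}

\begin{lemma}\label{L:Euler}
For each $x\in\Reals$,
$$
\limsup_{n\to\infty}\Exp\{|\phi_n(x)-Y_m(x)|^2\}\leq(x^2+2\kappa)\,\delta^{-4\kappa}h .
$$
\end{lemma}

\begin{proof}
We omit the argument $x$. Write $D_j=\phi_{k_j}-Y_j$ and $u_k=\phi_k+x/n$. The two recurrences give
\begin{align*}
D_{j+1}&=D_j+\sum_{k\in I_j}\bigl[\Upsilon(u_k,\alpha_k)-2\Im(\alpha_ke^{iY_j})\bigr],\\
u_k-Y_j&=D_j+(k+1-k_j)\tfrac xn+\sum_{k_j\leq r<k}\Upsilon(u_r,\alpha_r),\qquad k\in I_j .
\end{align*}
Here $D_j$ and $Y_j$ are $\F_{k_j}$-measurable and $u_k$ is $\F_k$-measurable, so both sums consist of
martingale differences. Applying \eqref{U2} to the first and \eqref{U1} to the second yields
\begin{align*}
\Exp\{D_{j+1}^2\}&\leq\Exp\{D_j^2\}+\sum_{k\in I_j}\bigl[2a_k\Exp\{(u_k-Y_j)^2\}+2b_k\bigr],\\
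\Exp\{(u_k-Y_j)^2\}&\leq2\Exp\{D_j^2\}+2\tau_j^2x^2+4\sum_{r\in I_j}a_r .
\end{align*}
Let $e_j=\limsup_n\Exp\{D_j^2\}$ and $M=x^2+2\kappa$. Then $e_0=0$, while \eqref{blocks} and $h\leq1$ give
$e_{j+1}\leq e_j+4\kappa h(e_j+Mh)$. Hence
$$
e_m+Mh\leq(1+4\kappa h)^mMh\leq\delta^{-4\kappa}Mh,
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
As a vector in $\Reals^2$, $\alpha_k$ has mean zero and covariance $\frac12a_k$ times the identity. The last
limit in \eqref{blocks} is Lyapunov's condition. By the central limit theorem, the independent sums
$S_0,\ldots,S_{m-1}$ therefore converge jointly in law to independent centred Gaussian vectors, each with
covariance $\frac12\kappa h$ times the identity.

By \eqref{Euler} and \eqref{Lip}, $G(Y_m(\vec x))$ is a fixed bounded continuous function of the $S_j$ and
$\tau_j$. Its expectation thus converges to a number $g_{\delta,m}$ that depends only on $\delta$, $m$,
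$\beta$, and $f$. Lemmas~\ref{L:restart} and~\ref{L:Euler}, with \eqref{Lip} and Cauchy--Schwarz, give
$$
\limsup_{n\to\infty}|\Lambda_n(f)-g_{\delta,m}|\lesssim\delta+\delta^{-2\kappa}\sqrt h .
$$
The right side can be made arbitrarily small by choosing first $\delta$ and then $m$. It follows that
$\Lambda_n(f)$ is a Cauchy sequence and that its limit depends only on $\beta$ and $f$. By \eqref{L1}, the
same holds for all non-negative $f\in C_c(\Reals)$.

Point processes with uniformly bounded intensity are relatively compact in distribution for the vague
topology, and the Laplace functional determines the law \cite[Chapters~12 and~16]{Kallenberg}. So the
eigenvalue process converges to a point process that depends only on $\beta$.

Finally, the coefficients in Theorem~\ref{T:KN} have
$$
a_k=\frac1{s_k+1}\qquad\text{and}\qquad b_k=\frac2{(s_k+1)(s_k+2)},
$$
so they satisfy the hypotheses of this section. Hence the limit in Definition~\ref{D:CBE} exists and is the
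process just found.
\end{proof}

\section{Slow decay}\label{S:Slow}

We now assume $ka_k\to\infty$. The one estimate we need says that the difference of two phases is usually
just above a multiple of $2\pi$.

\begin{lemma}\label{L:frac}
Fix $x<x'$ and let $d_k=\frac1{2\pi}[\psi_k(x')-\psi_k(x)]$. Then
$$
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\Exp\{\fr{d_k}\}=0 .
$$
\end{lemma}

\begin{proof}
Put $\lambda=(x'-x)/2\pi$ and $h=\lambda/n$. Note that $d_0=0$ and $d_k\geq0$. By \eqref{U1} and \eqref{U3},
\begin{equation}\label{meanvar}
\Exp\{d_{k+1}\,|\,\F_k\}=d_k+h,\qquad
\operatorname{Var}(d_{k+1}\,|\,\F_k)\geq\tfrac2{\pi^2}a_k\sin^2\bigl(\pi(d_k+h)\bigr).
\end{equation}
Since $K_{\alpha_k}$ is strictly increasing and commutes with translation by $2\pi$, we also have
\begin{equation}\label{floor}
\fl{d_{k+1}}=\fl{d_k+h}\geq\fl{d_k}.
\end{equation}
(This monotonicity is familiar from \cite[\S2.2]{VV1}.)

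For an integer $q\geq2$, let $V(d)=\fl d+\fr d^q$. This function is increasing, is convex between consecutive
integers, and obeys $V(d)\leq d$. Split the growth of $\Exp\{V(d_k)\}$ into the contributions of the drift and
the noise:
$$
A_k=\Exp\{V(d_k+h)-V(d_k)\},\qquad B_k=\Exp\{V(d_{k+1})-V(d_k+h)\}.
$$
Clearly $A_k\geq0$. By \eqref{meanvar}, \eqref{floor}, and the conditional Jensen inequality, $B_k\geq0$ as
well. Moreover,
\begin{equation}\label{budget}
\sum_{k<n}A_k+\sum_{k<n}B_k=\Exp\{V(d_n)\}\leq\Exp\{d_n\}=\lambda .
\end{equation}
We use each of the two sums in turn.

The bound on $\sum B_k$ keeps $d_k$ near the integers. Indeed, when $q=2$, $B_k$ is the expectation of the
conditional variance in \eqref{meanvar}. For $N\leq k<n$ we have $na_k\geq\inf_{r\geq N}ra_r$, and so
$$
\frac1n\sum_{k<n}\Exp\bigl\{\sin^2\bigl(\pi(d_k+h)\bigr)\bigr\}
\leq\frac Nn+\frac{\pi^2\lambda}{2\inf_{r\geq N}ra_r}
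$$
for all large $N$. Let $n\to\infty$ and then $N\to\infty$. By Cauchy--Schwarz and the fact that $h\to0$,
\begin{equation}\label{near}
\frac1n\sum_{k<n}\Exp\{|\sin(\pi d_k)|\}\to0 .
\end{equation}

The bound on $\sum A_k$ keeps $\fr{d_k}$ away from $1$. For any $q\geq2$, we claim that
$$
\fr{d_k}^{q-1}\leq\frac{V(d_k+h)-V(d_k)}{qh}+\fl{d_{k+1}}-\fl{d_k}.
$$
If $\fl{d_k+h}=\fl{d_k}$, this follows from the convexity of $V$. Otherwise $\fl{d_{k+1}}-\fl{d_k}\geq1$ by
\eqref{floor}, and the claim is trivial. Summing over $k$ and using \eqref{budget}, we obtain
\begin{equation}\label{below}
\frac1n\sum_{k<n}\Exp\{\fr{d_k}^{q-1}\}\leq\frac\lambda{nqh}+\frac{\Exp\{d_n\}}n=\frac1q+\frac\lambda n .
\end{equation}

Finally, $y-y^{q-1}\leq q\,y(1-y)\leq q\sin(\pi y)$ for $0\leq y\leq1$. Taking $y=\fr{d_k}$, we see from
\eqref{near} and \eqref{below} that $\limsup_n\frac1n\sum_{k<n}\Exp\{\fr{d_k}\}\leq1/q$. Now let $q\to\infty$.
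\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(iii)]
Put $\lambda_\mu=(x_\mu-x_{\mu-1})/2\pi$, take $n>2\sum\lambda_\mu$, and let
$$
c=\sum_{\mu=1}^p(1-e^{-f_\mu})\lambda_\mu=\int(1-e^{-f})\,\frac{dx}{2\pi}.
$$
For $\vec u$ with $u_0\leq\cdots\leq u_p$, write $w_\mu=(u_\mu-u_{\mu-1})/2\pi$ and
$R(\vec u)=\sum_\mu\fr{w_\mu}$. We first show that
\begin{equation}\label{step}
\bigl|G(\vec u+\tfrac1n\vec x)-(1-\tfrac cn)G(\vec u)\bigr|\lesssim\tfrac1nR(\vec u).
\end{equation}

The interval $(u_{\mu-1},u_\mu]$ wraps $\fl{w_\mu}$ times around $\Reals/2\pi\Ints$ and covers a further arc
of length $2\pi\fr{w_\mu}$. Each of these arcs begins where the previous one ends, so they are disjoint when
$R(\vec u)<1$. In that case,
\begin{equation}\label{affine}
G(\vec u)=Z\Bigl[1-\sum_\mu(1-e^{-f_\mu})\fr{w_\mu}\Bigr],\qquad Z=\exp\Bigl(-\sum_\mu f_\mu\fl{w_\mu}\Bigr).
\end{equation}
Suppose $R(\vec u)\leq\frac12$. Adding $\frac1n\vec x$ to $\vec u$ then increases each $\fr{w_\mu}$ by
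$\lambda_\mu/n$, leaves $Z$ unchanged, and keeps $R$ below $1$. So \eqref{affine} gives
$$
G(\vec u+\tfrac1n\vec x)=G(\vec u)-\tfrac cnZ\qquad\text{and}\qquad0\leq Z-G(\vec u)\leq R(\vec u),
$$
which imply \eqref{step}. If $R(\vec u)>\frac12$, then \eqref{step} follows from \eqref{Lip} and
$0\leq G\leq1$.

Now let $L_k=\Exp\{G(\psi_k(\vec x))\}$, so that $L_0=1$ and $L_n=\Lambda_n(f)$. By \eqref{Ginv} and
\eqref{step},
$$
\bigl|L_{k+1}-(1-\tfrac cn)L_k\bigr|\lesssim\tfrac1n\Exp\{R(\psi_k(\vec x))\}.
$$
Since $0\leq1-\frac cn\leq1$, iteration gives
$$
\bigl|\Lambda_n(f)-(1-\tfrac cn)^n\bigr|\lesssim\frac1n\sum_{k<n}\Exp\{R(\psi_k(\vec x))\}.
$$
The right side tends to zero by Lemma~\ref{L:frac}, applied to each pair $x_{\mu-1}<x_\mu$. Thus
$\Lambda_n(f)\to e^{-c}$, which is the Laplace functional of the Poisson process at $f$.
\end{proof}

\noindent\textit{Remark.}
It is conjectured in \cite[\S5]{KS} that the relative phase, in our notation
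$\psi_{n-1}(x)+\frac xn-\psi_{n-1}(0)$, converges to $2\pi$ times a Poisson counting process in $x$. For
finite-dimensional distributions, this now follows. In the notation of Lemma~\ref{L:frac} and its proof, the
increment of the relative phase over $(x,x']$ is $2\pi D$, where $D=d_{n-1}+h$. Let $\xi$ be the number of
points of the eigenvalue process in this interval. Given $\F_{n-1}$, it has mean $D$ and equals $\fl D$ or
$\fl D+1$. Taking $q=2$ and using $A_r,B_r\geq0$, we get for every $k<n$
$$
\Exp\{(\xi-D)^2\}=\Exp\{D-V(D)\}\leq\Exp\{d_k-V(d_k)\}+(n-k)h\leq\Exp\{\fr{d_k}\}+(n-k)h .
$$
Average over the last $\lceil\epsilon n\rceil$ values of $k$, apply Lemma~\ref{L:frac}, and let
$\epsilon\to0$. This gives $\xi-D\to0$ in $L^2$. The increments therefore have the same joint limit as $2\pi$
times the counts, and we have shown that the counts in disjoint intervals converge to independent Poisson
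variables.

\end{document}
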